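# Exact chiral spectrum and anomaly of lattice axion strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sen showed that Wilson-like terms bind chiral fermions to a crossed domain wall, a separable model of a four dimensional lattice axion string, and checked anomaly inflow at one loop. I treat the same action for strings of arbitrary shape and winding $w$, in every even dimension and at finite lattice spacing $a$. For Wilson parameter $R=a$ and scalar field below $1/a$, I prove that the string carries exactly $|w|$ Weyl fermions, with no doublers and no vector-like pairs. For all other gapped parameters I compute the net chirality, and find that a round vortex has twice as many chiral phases as the crossed wall. I then obtain the anomaly in non-Abelian gauge fields that need not be weak or smooth: the index bundle of the string is an explicit combination of overlap index bundles. Finally, a string and its mirror image define a local, doubler-free Ginsparg-Wilson operator, which answers a question of Neuberger.

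## 1 Introduction

Callan and Harvey [1] described two defects that bind chiral fermions: a domain wall in odd dimensions and an axion string in even dimensions. A string of winding $w$ carries $|w|$ Weyl fermions [2], whose anomaly is fed by a Goldstone-Wilczek current [3] from the bulk.

The domain wall is well understood on the lattice. A Wilson term leaves exactly one Weyl fermion on the wall [4]. Its anomaly in a general gauge field is described by the overlap [5]. A wall and an anti-wall yield a Dirac operator [6] which obeys the Ginsparg-Wilson relation [7] and is local in smooth gauge fields [8].

Much less is known about the string. Nagao [9] found a zero mode on a special lattice without translation invariance. Neuberger [10] analyzed the continuum mass matrix, including a crossed wall arrangement that he attributes to Kaplan. He left open how a lattice string would produce the chiral determinant bundle and its anomalies, and whether its vector-like version obeys the Ginsparg-Wilson relation. Sen [11] discretized the crossed wall with Wilson-like terms. For $R=a$, unit winding and four dimensions, she found three chiral phases by separating variables and matched them to a one-loop current. The true vortex, which does not separate, was left open. Kroth and Sen [12] studied finite lattices numerically and deferred gauge fields to future work. There is also a general semiclassical formula for the net chirality of a defect [13], with rigorous lattice versions [14]. Such a formula cannot exclude additional massless pairs of opposite chirality.

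In this paper I establish four results for Sen's action.

1. The net chirality is given by an explicit formula for any profile, winding, Wilson parameter and even dimension.
2. For $R=a$ and $a\phi_1,a\phi_2$ bounded below one, the massless spectrum is exactly $|w|$ Weyl fermions, whatever the core looks like.
3. The index and the determinant bundle are given exactly by those of overlap fermions, with no smoothness condition on the gauge field.
4. A string and its mirror image define a local Ginsparg-Wilson operator with $|w|$ flavors and the correct index.

The first result evaluates an invariant of the kind studied in [13, 14, 15], and serves as input to the other three. The second uses a maximum principle from the theory of dimers [16], together with a new unique continuation argument. The third is a lattice index theorem of Callias type [15] for families of gauge fields. The fourth adapts the boundary field method for domain walls [6, 17], but needs no transfer matrix.

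Section 2 sets up the mass matrix and reviews the crossed wall. Section 3 counts edge states and section 4 adds gauge fields. Section 5 discusses the scope of the results.

## 2 Vortex string and crossed domain wall

### 2.1 The mass matrix

I set $a=1$ and write $r=R/a>0$. The string extends along $2n$ Euclidean directions $y_\mu$, and $x=(x_1,x_2)\in\mathbb Z^2$ labels the transverse plane. Greek indices are longitudinal and $j=1,2$ is transverse. For each direction let $T$ be the unit shift, $T\psi(x)=\psi(x+e)$, and put

$$\nabla=\tfrac12(T-T^{-1}),\qquad W=r\left(1-\tfrac12(T+T^{-1})\right).$$

The shifts $T_\mu$ carry links $U_\mu(y)$ in a unitary representation of a compact group. As for domain wall fermions, these do not depend on $x$ and the transverse links are trivial. Until section 4, $U=1$. With $B=\sum_\mu W_\mu$, the operator of [11] is

$$D=\Gamma_\mu\nabla_\mu+\Gamma'_j\nabla_j+(\phi_1-W_1-B)-i\bar\Gamma(\phi_2-W_2-B).\tag{2.1}$$

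I call $\phi=\phi_1+i\phi_2$ a *string* if there is a continuous loop $\Phi:S^1\to\mathbb C$ with

$$\phi(x)-\Phi(\theta_x)\to0\quad\text{as }|x|\to\infty,\tag{2.2}$$

where $\theta_x$ is the polar angle. The core is unrestricted and may contain any finite number of vortices and antivortices. I write $w(z)$ for the winding number of $\Phi$ around $z$, and $w=w(0)$.

Choose

$$\Gamma_\mu=\gamma_\mu\otimes1,\quad\Gamma_1'=\gamma_5\otimes\tau_3,\quad\Gamma'_2=\gamma_5\otimes\tau_1,\quad\bar\Gamma=\gamma_5\otimes\tau_2,$$

where $\gamma_5$ is the chirality matrix in $2n$ dimensions. With $C=\gamma_\mu\nabla_\mu$ and $P_\pm=(1\pm\gamma_5)/2$,

$$D=C+P_+M(B)+P_-M(B)^\dagger,\tag{2.3}$$

$$M(\lambda)=\begin{pmatrix}d_1&-d_2^\dagger\\ d_2&d_1^\dagger\end{pmatrix},\qquad d_j=\nabla_j+\phi_j-W_j-\lambda .\tag{2.4}$$

At longitudinal momentum $p$, $B$ becomes the number $\lambda(p)=r\sum_\mu(1-\cos p_\mu)$, and

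$$D^\dagger D=\sum_\mu\sin^2p_\mu+P_+M^\dagger M+P_-MM^\dagger.\tag{2.5}$$

The same holds for $DD^\dagger$ with $P_+$ and $P_-$ exchanged. Thus $D(p)$ is invertible except possibly at the corners of the Brillouin zone.

There are $\binom{2n}{k}$ corners with $k$ components equal to $\pi$, and at these $\lambda=2rk$. Each zero mode of $M(2rk)$ gives a Weyl fermion of chirality $(-1)^k$ at each such corner. Each zero mode of $M(2rk)^\dagger$ gives the opposite chirality. The net chirality is therefore

$$\mathcal N=\sum_{k=0}^{2n}(-1)^k\binom{2n}{k}\nu(2rk),\qquad\nu(\lambda)=\dim\ker M(\lambda)-\dim\ker M(\lambda)^\dagger.\tag{2.6}$$

My overall sign for chirality is opposite to that of [11].

Recall that an operator is Fredholm if it and its adjoint have finitely many zero modes, separated by a gap from all other singular values. Its index is additive under products. It is unchanged by compact perturbations and along norm continuous paths of Fredholm operators.

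### 2.2 Crossed domain wall

Let $\phi_j$ depend only on $x_j$ and tend to $\pm m_j$ as $x_j\to\pm\infty$, with $m_j>0$ and $\pm m_j\notin\{\lambda,\lambda+2r\}$. Then $d_1$ and $d_2$ act on different variables. As in the continuum [10],

$$M^\dagger M=\mathrm{diag}(d_1^\dagger d_1+d_2^\dagger d_2,\;d_1d_1^\dagger+d_2d_2^\dagger),\qquad MM^\dagger=\mathrm{diag}(d_1d_1^\dagger+d_2^\dagger d_2,\;d_1^\dagger d_1+d_2d_2^\dagger).$$

For constant $\phi_j$, the symbol $i\sin q+r\cos q+\phi_j-\lambda-r$ of $d_j$ winds once around zero if $\lambda<\phi_j<\lambda+2r$, and not at all outside the closure of that interval. By the Toeplitz index theorem, $d_j$ is Fredholm on $\ell^2(\mathbb Z)$ with index $\mathbf 1_{|\lambda|<m_j}-\mathbf 1_{|\lambda+2r|<m_j}$. Hence $M$ is Fredholm and

$$\nu(\lambda)=\prod_{j=1,2}\left(\mathbf 1_{|\lambda|<m_j}-\mathbf 1_{|\lambda+2r|<m_j}\right).\tag{2.7}$$

So $\mathcal N=(-1)^k\binom{2n}{k}$ if both heights lie in $(2rk,2rk+2r)$, and $\mathcal N=0$ otherwise. For $n=r=1$ this is the phase diagram of [11].

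A crossed wall does not satisfy (2.2), but it can be deformed into a string through Fredholm operators. First interpolate linearly, within the separable class, to

$$\phi_j^{(0)}=\frac{m_jx_j}{\max(L,|x_j|)},\qquad\text{and then linearly to}\qquad\phi_j^{(1)}=\frac{m_jx_j}{\max(L,|x_1|,|x_2|)}.$$

The last field is a string whose loop is the rectangle with corners $\pm m_1\pm im_2$.

During the second stage, $\phi$ changes by $O(1/L)$ between neighboring sites, and it lies on that rectangle whenever $\max|x_j|\ge L$. For constant $\phi$ on the rectangle, $\|M\psi\|\ge g\|\psi\|$ with a uniform $g>0$.

Take a partition of unity $\sum_\alpha\chi_\alpha^2=1$ on the scale $\sqrt L$. Then $\sum_\alpha\|[M,\chi_\alpha]\psi\|^2=O(1/L)\|\psi\|^2$, and $\phi$ varies by $O(L^{-1/2})$ on each patch. For $\psi$ vanishing in a large enough box,

$$\|M\psi\|=\Big(\sum_\alpha\|\chi_\alpha M\psi\|^2\Big)^{1/2}\ge\big(g-O(L^{-1/2})\big)\|\psi\|.$$

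The same bound holds for $M^\dagger$. For large $L$, the whole path is therefore Fredholm.

## 3 Counting edge states

### 3.1 Net chirality

**Result 1.** *Suppose $\Phi$ avoids the four points $z_l=(1+i)\lambda+2r(l_1+il_2)$, $l_j\in\{0,1\}$. Then $M(\lambda)$ is Fredholm and*

$$\nu(\lambda)=\sum_{l_1,l_2}(-1)^{l_1+l_2}\,w(z_l).\tag{3.1}$$

The unitaries $e^{i\theta_x}$, $T_1$ and $T_2$ commute modulo compact operators. A continuous matrix function $\sigma(\theta,q_1,q_2)$ on the three-torus, called a symbol, therefore defines an operator modulo compacts through $e^{iq_j}\to T_j$. This assignment respects products and adjoints. In particular, an invertible symbol gives a Fredholm operator whose index depends only on the homotopy class of $\sigma$.

The symbol of $M(\lambda)$ is

$$\sigma=X_1-i\tau_2X_2+i\tau_3\sin q_1+i\tau_1\sin q_2,\qquad X_j=\Phi_j(\theta)-\lambda-r(1-\cos q_j).$$

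This is a nonnegative multiple of an $SU(2)$ matrix. It vanishes only if $q_j=\pi l_j$ and $\Phi(\theta)=z_l$, which is excluded.

By Hopf's theorem, maps from the three-torus to $SU(2)$ are classified up to homotopy by their degree. Degree and index are both additive under products. So the index is $c$ times the degree, with a universal constant $c$.

To find the degree, take $\Phi$ smooth and count the preimages of a generic point $e^{-i\alpha\tau_2}$. They lie at $q_j=\pi l_j$, at the angles where $\arg(\Phi-z_l)=\alpha$. Each has orientation $(-1)^{l_1+l_2}\,\mathrm{sgn}\,\partial_\theta\arg(\Phi-z_l)$, so their sum is the right side of (3.1). The rectangular string with $m_1=m_2=r$ and $\lambda=0$ has degree one, and it has index one by section 2.2. Thus $c=1$, which proves (3.1).

I call the points $z_l$ with $\lambda=2rk$, $0\le k\le 2n$, the *doubler points*. From now on $\Phi$ avoids them, which is the condition for a gapped bulk.

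For a round vortex $\Phi=ve^{iw\theta}$, put $\rho=(v/2r)^2$. Equation (3.1) gives

$$\nu(2rk)=\begin{cases}\;\;\,w,&2k^2<\rho<k^2+(k+1)^2,\\-w,&k^2+(k+1)^2<\rho<2(k+1)^2,\\\;\;\,0,&\text{otherwise.}\end{cases}\tag{3.2}$$

Table 1 shows the four dimensional case. The multiplicities $1,2,1$ anticipated in [11] do appear, but each of the three windows splits into two phases of opposite chirality.

| $\rho$ | $(0,1)$ | $(1,2)$ | $(2,5)$ | $(5,8)$ | $(8,13)$ | $(13,18)$ | $>18$ |
|---|---|---|---|---|---|---|---|
| $\mathcal N/w$ | $1$ | $-1$ | $-2$ | $2$ | $1$ | $-1$ | $0$ |

*Table 1. Net chirality of a round vortex in four dimensions.*

### 3.2 Absence of vector-like pairs

The index leaves room for $M$ and $M^\dagger$ to have zero modes at the same time. I now exclude this, without assuming any symmetry or smoothness of the core.

**Result 2.** *Let $r=1$, and let $\phi$ be a string with $\Phi$ nowhere zero and $\sup_x\phi_j(x)<1$ for $j=1,2$. Then*

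$$\dim\ker M(0)=\max(w,0),\qquad\dim\ker M(0)^\dagger=\max(-w,0),\tag{3.3}$$

*and $M(2k)$ is invertible for $k\ge1$. The massless spectrum is exactly $|w|$ Weyl fermions of the same chirality, all at $p=0$.*

The loop $\Phi$ lies in the convex region $\phi_1,\phi_2<1$, whose only doubler point is the origin. So $\nu(0)=w$ and $\nu(2k)=0$ for $k\ge1$. It remains to show, for $M=M(2k)$ with $k\geq 0$, that $Mu=0$ and $M^\dagger\tilde u=0$ force $u=0$ or $\tilde u=0$. Since $M$ is real, I take $u$ and $\tilde u$ real.

*Zero modes decay exponentially.* For small $\eta>0$, the operator $e^{\eta|x|}Me^{-\eta|x|}$ is close to $M$ in norm and has the same index. Its kernel embeds in that of $M$, while $\ker M^\dagger$ embeds in the kernel of its adjoint. Equality of the indices makes both embeddings onto. Hence $e^{\eta|x|}u$ is square summable. The same argument applies to $\tilde u$.

*The equations live on a planar graph.* At $r=1$ one has $d_j=T_j-t_j(x)$, where $t_j=1+2k-\phi_j$ lies between two positive constants. Explicitly,

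$$\begin{aligned}(Mu)_1(x)&=u_1(x+e_1)-t_1(x)u_1(x)-u_2(x-e_2)+t_2(x)u_2(x),\\(Mu)_2(x)&=u_1(x+e_2)-t_2(x)u_1(x)+u_2(x-e_1)-t_1(x)u_2(x).\end{aligned}\tag{3.4}$$

Define one function $f$ on a finer square lattice by

$$f(2x)=u_1(x),\quad f(2x+e_1+e_2)=u_2(x),\quad f(2x+e_1)=\tilde u_1(x),\quad f(2x+e_2)=\tilde u_2(x).$$

Then $u$ occupies the even sites and $\tilde u$ the odd sites. The two zero mode equations become

$$\sum_{z'\sim z}K(z,z')f(z')=0\quad\text{for every }z,\tag{3.5}$$

where the sum runs over nearest neighbors and the symmetric edge weights $K$ are read from (3.4).

Horizontal edges have $|K|=t_1$ and $|K|=1$ in alternate columns. Vertical edges have $|K|=t_2$ and $|K|=1$ in alternate rows. The product of $K$ around a face is one of

$$-t_1(x)^2t_2(x)^2,\qquad-t_2(x)t_2(x+e_1),\qquad-t_1(x)t_1(x+e_2),\qquad-1,\tag{3.6}$$

so it is always negative. This is Kasteleyn's sign condition.

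*The two modes cannot occupy neighboring sites.* This step follows the maximum principle of [16]. Assign the current $f(z)K(z,z')f(z')$ to each edge, directed from its odd end to its even end. By (3.5) the current is conserved at every site. It is therefore the jump across the edge of a function $h$ on faces. Exponential decay makes $h$ tend to a constant at infinity, which I set to zero.

Suppose $h>0$ on some face $F$; the case $h<0$ is the same. Choose a large box of faces on whose boundary $h<h(F)/2$.

All weights are nonzero, so (3.5) can be solved column by column from arbitrary data on two adjacent columns. For any given site there is thus a solution on the whole plane, possibly growing, that is nonzero there. A generic linear combination $f'$ of such solutions has no zero in the box.

For small $s\ne0$, the solution $f+sf'$ also has no zero in the box, and its face function is close to $h$ there. That function attains its maximum over the box on an interior face. The four jumps around this face are nonzero, so the current circulates around it. The edge directions alternate around a face, so the four currents have signs $+,-,+,-$ and a positive product. But their product is a square times (3.6), which is negative.

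This contradiction gives $h=0$. Consequently

$$f(z)f(z')=0\quad\text{whenever }z\sim z'.\tag{3.7}$$

*The two modes cannot avoid each other.* Suppose both $u$ and $\tilde u$ are nonzero. Choose sites $\xi,\zeta$ of opposite parity in the support of $f$ at minimal Euclidean distance. After a symmetry of the square lattice, $\xi-\zeta=(\alpha,\beta)$ with $\alpha>\beta\ge0$. By (3.7), $\alpha+\beta\ge3$.

Equation (3.5) at $\zeta+(1,0)$ involves the sites $\zeta$, $\zeta+(2,0)$, $\zeta+(1,1)$ and $\zeta'=\zeta+(1,-1)$. The second and third are strictly closer to $\xi$ than $\zeta$ is, so $f$ vanishes on them. Hence $f(\zeta')\neq0$, and $|f(\zeta')/f(\zeta)|$ is a horizontal weight divided by a vertical weight. Moreover

$$|\xi-\zeta'|^2-|\xi-\zeta|^2=-2(\alpha-\beta-1).$$

Minimality forces $\alpha=\beta+1$. Thus $\beta\ge1$, and $\xi-\zeta'=(\beta,\beta+1)$ is again of minimal length.

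Now use (3.5) at $\xi-(0,1)$. It involves $\xi$, $\xi-(0,2)$, $\xi-(1,1)$ and $\xi'=\xi+(1,-1)$. The second and third sites are strictly closer to $\zeta'$ than $\xi$ is. Hence $f(\xi')\ne0$, and $|f(\xi')/f(\xi)|$ is a vertical weight divided by a horizontal weight.

Since $\xi'-\zeta'=\xi-\zeta$, the argument repeats indefinitely along $\xi_\ell=\xi+\ell(1,-1)$ and $\zeta_\ell=\zeta+\ell(1,-1)$. In two steps, each of these staircases crosses two consecutive columns and two consecutive rows. Therefore

$$\left|\frac{f(\zeta_{\ell+2})f(\xi_{\ell+2})}{f(\zeta_\ell)f(\xi_\ell)}\right|=\frac{t_1(x)\,t_2(x')}{t_2(x'')\,t_1(x''')}.$$

The four arguments stay within a fixed distance of each other and go to infinity with $\ell$. By (2.2) the ratio tends to one. This contradicts the exponential decay of $f$ and proves Result 2.

## 4 Coupling to gauge fields

The longitudinal lattice is now a finite torus. Let $V$ be the finite dimensional space of colored $2n$ dimensional spinor fields on it, and let $V_\pm=P_\pm V$.

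### 4.1 Anomaly inflow in an arbitrary gauge field

Over a compact, gauge invariant set $\mathcal U$ of link fields, a covariant Fredholm family has an index bundle $\mathrm{Ind}\,D=[\ker D]-[\ker D^\dagger]$. This is an element of the gauge equivariant K-theory of $\mathcal U$, and it is homotopy invariant and additive under products [18]. Its rank is the ordinary index. Its determinant is the line bundle whose nontriviality is the topological obstruction to a gauge invariant chiral determinant [19].

The answer will be expressed through

$$H(\lambda)=\gamma_5\left[C+\sqrt2\,(\lambda-B)\right],\tag{4.1}$$

a Hermitian Wilson-Dirac operator on $V$ with Wilson parameter $\sqrt2\,r$. Let $E_\pm(\lambda)$ be its positive and negative spectral subspaces. Let $Q(\lambda)=\frac12\mathrm{Tr}\,\mathrm{sgn}\,H(\lambda)$ be the overlap topological charge [5].

Let $\lambda_1,\lambda_2,\dots$ be the real values of $\lambda$ for which $\Phi$ passes through one of the points $z_l$. I assume there are finitely many, as for a circle or a generic polygon. The jumps

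$$\Delta_i=\nu(\lambda_i+0)-\nu(\lambda_i-0)$$

are known from (3.1) and add up to zero.

**Result 3.** *The operator $D$ is Fredholm for every gauge field for which all the $H(\lambda_i)$ are invertible. On any compact, gauge invariant set of such fields,*

$$\mathrm{Ind}\,D=\sum_i\Delta_i\,[E_-(\lambda_i)],\qquad\mathrm{ind}\,D=-\sum_i\Delta_i\,Q(\lambda_i).\tag{4.2}$$

For a connected gauge group the excluded fields have Haar measure zero, because each $\det H(\lambda_i)$ is real analytic and nonzero at $U=1$.

The key observation is that $B$ enters both mass terms of (2.1) with the same coefficient. A constant axial rotation $\Omega=e^{i\pi\bar\Gamma/8}$ therefore removes it from one of them:

$$\gamma_5\,\Omega D\Omega=H(A)+iS,\tag{4.3}$$

$$A=\tfrac12(\phi_1+\phi_2-W_1-W_2),\qquad iS=\tau_3\nabla_1+\tau_1\nabla_2-\frac{i\tau_2}{\sqrt2}(\phi_2-W_2-\phi_1+W_1).$$

Neither $A$ nor $S$ contains the gauge field.

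Pass to symbols as in section 3.1. Then $A$ is a real function, and $S$ is a Hermitian $2\times2$ matrix whose square is a scalar. The symbol $S$ vanishes only where $q_j=\pi l_j$ and $\Phi_1-2rl_1=\Phi_2-2rl_2$. At such a point $A$ equals one of the $\lambda_i$.

For any Hermitian matrix $Y$ on $V$ one has $(Y+iS)^\dagger(Y+iS)=Y^2+S^2$. So, for a continuous Hermitian function $Y(\lambda)$,

$$Y(A)+iS\ \text{ is invertible if every }Y(\lambda_i)\text{ is invertible.}\tag{4.4}$$

Taking $Y=H$ proves that $D$ is Fredholm.

A covariant homotopy of invertible symbols lifts to a homotopy of Fredholm operators. Averaging over gauge transformations makes the lift covariant. The index bundle can therefore be computed by deforming the symbol.

Let $\Pi_i$ project onto $E_-(\lambda_i)$. Choose continuous real functions $g_i$ with disjoint supports and $g_i(\lambda_i)=1$. Interpolate linearly from $H(\lambda)$ to $\sum_ig_i(\lambda)(1-2\Pi_i)$. At $\lambda_i$ this joins $H(\lambda_i)$ to its sign, so the symbol stays invertible by (4.4).

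Define the $2\times2$ symbols

$$\sigma_0=\sum_ig_i(A)+iS,\qquad\sigma_i=1-2g_i(A)\,\sigma_0^{-1}.$$

They are invertible by (4.4) and independent of $U$. Because the supports of the $g_i$ are disjoint, the end point of the interpolation factorizes:

$$\sum_ig_i(A)(1-2\Pi_i)+iS=\sigma_0\prod_i\left(1-\Pi_i+\Pi_i\,\sigma_i\right).\tag{4.5}$$

The factor $\sigma_0$ deforms to $1+iS$ and then to $1$, so it contributes nothing. The $i$th factor is the identity on $E_+(\lambda_i)$ and a fixed transverse operator on $E_-(\lambda_i)$. It contributes $(\mathrm{ind}\,\sigma_i)[E_-(\lambda_i)]$.

To find $\mathrm{ind}\,\sigma_i$, repeat the argument with $V=\mathbb C$ and the symbol $\sqrt2(A-\lambda)+iS$. Up to constant unitary factors this is the symbol of $M(\lambda)$. Now $\Pi_i=1$ exactly when $\lambda_i<\lambda$, so $\nu(\lambda)=\sum_{\lambda_i<\lambda}\mathrm{ind}\,\sigma_i$. Hence $\mathrm{ind}\,\sigma_i=\Delta_i$, which is the first formula in (4.2). The second follows from $\dim E_-=\frac12\dim V-Q$ and $\sum_i\Delta_i=0$.

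As an example, take a round vortex with $0<v<2r$. The only nonnegative $\lambda_i$ is $v/\sqrt2$, where $\Delta_i=-w$. For $\lambda<0$, $H(\lambda)$ is always invertible, since the Hermitian part of $\gamma_5H$ is negative. Sending $\lambda\to-\infty$ then identifies $E_-(\lambda)$ with $V_+$. Equation (4.2) becomes

$$\mathrm{Ind}\,D=w\left([E_+(v/\sqrt2)]-[V_-]\right),\qquad\mathrm{ind}\,D=w\,Q(v/\sqrt2).\tag{4.6}$$

The bracket is the index bundle of the overlap Weyl operator $1-\gamma_5\,\mathrm{sgn}H:E_+\to V_-$, studied in [5, 20]. The determinant bundle of the string is thus the $w$th power of that of the overlap, including the action of gauge transformations.

The index is also the integrated Goldstone-Wilczek current, in the spirit of [21]. Let $\chi$ be the indicator function of a finite transverse region. Then $\bar\Psi[\chi,D]\Psi$ is the fermion number current summed over the links crossing its boundary. Let $G_0$ be the propagator with zero modes omitted, so that $G_0D=1-\Pi_{\ker D}$ and $DG_0=1-\Pi_{\ker D^\dagger}$. Since $\chi$ has finite rank,

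$$\mathrm{Tr}\,G_0[\chi,D]=\mathrm{Tr}\,\chi\left(\Pi_{\ker D}-\Pi_{\ker D^\dagger}\right)\longrightarrow-\sum_i\Delta_i\,Q(\lambda_i)\tag{4.7}$$

as the region grows to the whole plane. No expansion in the gauge field, the axion gradient or the lattice spacing has been made.

### 4.2 Smooth gauge fields

Call $U$ *admissible* if every plaquette is within $\epsilon$ of the identity in norm [8], so that $\|[T_\mu,T_\nu]\|\le\epsilon$. I need the following estimate.

*Let $F[U]$ be a linear combination of $1$ and the $T_\mu^{\pm1}$, with fixed bounded coefficients acting on spin and transverse indices. Suppose the free operator $F(p)$ is invertible for all real $p$. Then there is an $\epsilon>0$ for which $F[U]$ is invertible in all admissible fields. The kernel of its inverse decays exponentially in $|y-y'|$, uniformly in $U$ and the volume.*

Indeed, $F(p)^{-1}$ is smooth, so its Fourier series converges absolutely. Truncate it to a trigonometric polynomial $\tilde F(p)$ such that the Fourier coefficients of $1-\tilde FF$ have total norm at most $1/4$, and likewise for $1-F\tilde F$. Define $\tilde F[U]$ by substituting $T_\mu$ for $e^{ip_\mu}$ in a fixed order.

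Reordering finitely many shifts costs $O(\epsilon)$. Both remainders therefore have norm at most $1/2$ for small $\epsilon$, and

$$F^{-1}=\sum_{\ell\ge0}(1-\tilde FF)^\ell\tilde F.$$

The $\ell$th term has norm $O(2^{-\ell})$ and range $O(\ell+1)$, which proves the estimate.

The same argument modulo compact operators shows that $F[U]$ is Fredholm if every $F(p)$ is. One $\epsilon$ works along a compact path of operators, since the same $\tilde F$ serves for all nearby $F$.

Apply the estimate to $H(\lambda)$, whose free version is singular only at $\lambda=2rk$, $0\le k\le 2n$. For small $\epsilon$, each $E_-(\lambda_i)$ is isomorphic to the bundle $E_k=E_-(2rk+r)$, $-1\le k\le2n$, of the window containing $\lambda_i$. Summing (4.2) by parts gives

$$\mathrm{Ind}\,D=\sum_{k=0}^{2n}\nu(2rk)\left([E_{k-1}]-[E_k]\right).\tag{4.8}$$

Thus the anomaly matches the edge states class by class of corners.

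Equation (4.8) also holds for the sharp crossed walls of [11] with $m_j\notin2r\mathbb Z$, because the path of section 2.2 remains Fredholm in admissible fields. It holds for any continuous loop avoiding the doubler points, by a small deformation to a generic polygon. In each case $\epsilon$ depends on the configuration $\phi$ and on $r$ and $n$, but not on the volume.

### 4.3 Ginsparg-Wilson relation

Assume that $M(0)$ is onto with $w\ge1$ zero modes, and that $M(2rk)$ is invertible for $1\le k\le 2n$. This holds for all strings of positive winding in Result 2. Negative winding is treated by exchanging $P_+$ and $P_-$. By section 2.2 it also holds for sharp crossed walls with $r=1$ and $0<m_j<2$.

Add a mirror string with operator

$$\tilde D=\gamma_5D^\dagger\gamma_5=C+P_+M^\dagger+P_-M.$$

Let $\iota$ be an isometry from $\mathbb C^w$ onto $\ker M(0)$. Define the light field $\mathcal R\Psi$ and its conjugate $\bar\Psi\mathcal L$ by

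$$\mathcal R=\begin{pmatrix}P_+\iota^\dagger&P_-\iota^\dagger\end{pmatrix},\qquad\mathcal L=\begin{pmatrix}P_-\iota\\P_+\iota\end{pmatrix}.$$

With a mass $m$ for the light field, the total operator is $\mathbb D_m=(D\oplus\tilde D)+m\mathcal L\mathcal R$. I use $\mathbb D_1$ as the Pauli-Villars operator and define

$$D_{\rm eff}=1-G,\qquad G=\mathcal R\,\mathbb D_1^{-1}\mathcal L.\tag{4.9}$$

This acts on $w$ flavors of $2n$ dimensional Dirac fermions.

**Result 4.** *For admissible fields with small enough $\epsilon$, the operator $D_{\rm eff}$ is gauge covariant and exponentially local. It satisfies*

$$\gamma_5D_{\rm eff}+D_{\rm eff}\gamma_5=2D_{\rm eff}\gamma_5D_{\rm eff},\tag{4.10}$$

$$\det\left(\mathbb D_m\mathbb D_1^{-1}\right)=\det\left(m+(1-m)D_{\rm eff}\right).\tag{4.11}$$

*Its chiral index is $w\,Q(r)$. For $U=1$ it is invertible at every $p\neq0$ and equals $i\gamma_\mu p_\mu+O(p^2)$ near $p=0$.*

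The operator $\mathbb D_m$ has the form (2.3), with mass matrix

$$\begin{pmatrix}M(\lambda)&0\\m\,\iota\iota^\dagger&M(\lambda)^\dagger\end{pmatrix}.$$

At $\lambda=2rk$ with $k\ge1$, this is triangular with invertible diagonal. At $\lambda=0$ it is Fredholm with index zero. For $m\neq0$ it has no kernel there, because the range of $M^\dagger$ is orthogonal to $\ker M$ and $M^\dagger$ is injective. By (2.5), $\mathbb D_1(p)$ is invertible for all $p$. Section 4.2 then gives the existence and locality of $G$. Covariance is manifest.

Let $Z=\mathrm{diag}(1,-1)$ distinguish the string from its mirror. Then

$$\mathcal RZ=\gamma_5\mathcal R,\qquad Z\mathcal L=-\mathcal L\gamma_5,\qquad Z\mathbb D_mZ=\mathbb D_{-m},$$

so $\mathcal R\mathbb D_{-1}^{-1}\mathcal L=-\gamma_5G\gamma_5$. Insert the identity

$$\mathbb D_{-1}^{-1}-\mathbb D_1^{-1}=2\,\mathbb D_{-1}^{-1}\mathcal L\mathcal R\,\mathbb D_1^{-1}$$

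between $\mathcal R$ and $\mathcal L$. The result is $\gamma_5G+G\gamma_5=2G\gamma_5G$, which is equivalent to (4.10).

Next, $\mathbb D_m\mathbb D_1^{-1}=1-(1-m)\mathcal L\mathcal R\mathbb D_1^{-1}$ differs from the identity by an operator of finite rank. Its determinant exists and equals $\det(1-(1-m)G)$. This is (4.11).

A vector $\Psi$ lies in $\ker\mathbb D_0$ exactly when $\Psi=\mathbb D_1^{-1}\mathcal L\mathcal R\Psi$. So $\mathcal R$ maps $\ker\mathbb D_0$ bijectively onto $\ker D_{\rm eff}$, with inverse $\mathbb D_1^{-1}\mathcal L$. It sends $\ker D$ to positive chirality and $\ker\tilde D\cong\ker D^\dagger$ to negative chirality. The chiral index of $D_{\rm eff}$ is therefore $\mathrm{ind}\,D$, which is $wQ(r)$ by (4.8). The same bijection at fixed $p$ shows that the free operator is singular only at $p=0$.

Finally, $\mathbb D_0(p=0)\mathcal R^\dagger=0$, $\mathcal R\mathcal R^\dagger=1$ and $\gamma_\mu\mathcal R^\dagger=\mathcal L\gamma_\mu$. Since $\lambda(p)=O(p^2)$,

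$$\mathbb D_1(p)\,\mathcal R^\dagger=\mathcal L\,(1+i\gamma_\mu p_\mu)+O(p^2).$$

Multiplying by $\mathcal R\mathbb D_1(p)^{-1}$ gives $G=1-i\gamma_\mu p_\mu+O(p^2)$. This completes the proof of Result 4.

## 5 Discussion

### 5.1 Range of parameters

Result 2 covers every string with $\sup_x a|\phi(x)|<1$ at $R=a$. It thus applies to any bounded continuum string once the lattice is fine enough. For $R\ne a$ the planar representation is lost, and for larger fields the signs in (3.6) can change. In those cases I have determined only the net number of modes at each corner.

Result 3 has neither restriction. It also survives any covariant change of the links, including the transverse ones, that tends to zero as $|x|\to\infty$, since such a change is compact. It identifies the determinant bundle of the string with that of overlap fermions, but does not equate their effective actions. I have not addressed the corner transfer matrix formula conjectured in [10].

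### 5.2 Finite volume

The transverse plane is infinite throughout. A finite plane makes $M$ a square matrix with index zero, and the closed loops of [12] need a separate analysis. For straight strings, (4.6) establishes the zero modes in instanton backgrounds that [12] anticipates for loops.

### 5.3 Dimerized lattices

Equation (3.5) is the zero energy equation of a dimerized square lattice with flux $\pi$ per face. That model is used to describe charge fractionalization and quadrupole insulators [22]. Result 2 therefore also gives the exact number of zero energy states for dimerization patterns of the form (3.4). There are $|w|$ of them, all on one sublattice.

## 6 Conclusion

Sen's Wilson-like terms work for general axion strings in every even dimension. At $R=a$ and for scalar fields below the cutoff, a string of winding $w$ carries exactly $|w|$ Weyl fermions. At larger amplitude the net chirality is fixed by the winding around the doubler points, and a round vortex passes through phases of reversed chirality. In almost every gauge field the anomaly is an exact combination of overlap anomalies. In smooth fields a string and its mirror reduce to a local Ginsparg-Wilson operator. The three exact properties of domain wall fermions recalled in the introduction thus extend to codimension two.
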